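\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,cite}
\usepackage[margin=27mm]{geometry}
\def\IZ{{\mathbb Z}} \def\IR{{\mathbb R}} \def\IC{{\mathbb C}}
\def\IP{{\mathbb P}} \def\IQ{{\mathbb Q}}
\def\cO{{\mathcal O}} \def\cN{{\mathcal N}}
\def\D{\Delta} \def\Sg{\Sigma} \def\s{\sigma}
\def\la{\langle} \def\ra{\rangle}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\prf}{\par\noindent{\it Proof:}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{K3 Fibrations of Toric Hypersurfaces are Toric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf ABSTRACT}\end{center}

\noindent
A reflexive hyperplane section of a four dimensional reflexive polyhedron is
known to give a K3 fibration of an associated Calabi--Yau hypersurface.
We prove the converse: for every maximal triangulation, every fibration of the
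hypersurface over a curve arises in this way. If vex triangulations are
admitted, the necessary and sufficient condition is the existence of a three
dimensional reflexive subpolyhedron, which is strictly weaker. Both statements
follow from a theorem that holds in all dimensions and for all Newton
polyhedra: a fibration of a nondegenerate toric hypersurface whose fibers have
dimension at least two is given by monomials, and its base is a toric variety.
In particular such a hypersurface is never fibered by abelian surfaces.
As an application we show that exactly 105 K3 fibrations occur on the
maximally triangulated models of the mirror quintic.

\newpage

\section{Introduction}

The role of K3 fibrations in heterotic--Type II duality \cite{klm,al} raises a
concrete question: given a Calabi--Yau 3-fold, what are its K3 fibrations?
For hypersurfaces in toric varieties, which are described by a dual pair
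$\D,\D^*$ of reflexive polyhedra \cite{ba}, Avram, Kreuzer, Mandelberg and
Skarke \cite{akms} found a sufficient condition. If a hyperplane through the
origin cuts $\D^*$ in a reflexive polyhedron, or equivalently if $\D$ has a
reflexive projection, then a suitable triangulation makes the hypersurface a
K3 fibration. Among 184,026 weight systems they found such a projection in
124,701 cases and excluded it in 5,130.

Their criterion was extended to fibers and bases of arbitrary dimension in
\cite{ks97,hly,ro}. After the classification of the 473,800,776 reflexive
polyhedra in four dimensions \cite{ks00}, it was used to explain patterns in
the Hodge plot \cite{ccs} and to enumerate all toric genus one fibrations
\cite{ht,ant}. The latter work also needs fans that do not respect the faces
of $\D^*$. These `vex triangulations' were shown in \cite{ms} to give smooth
Calabi--Yau 3-folds as well.

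All of these searches look for fibrations that are inherited from the ambient
space. They leave open whether there are others, so a negative outcome does not
show that the hypersurface is unfibered. The problem is not a formal one.
Toric K3 surfaces do have non-toric elliptic fibrations, and for complete
intersections there are fibrations that do not lift to toric morphisms
\cite{kkrs}. Oguiso's intrinsic criterion \cite{og} requires the nef cone of
the hypersurface. This cone may involve divisor classes that do not come from
the ambient space, and even when there are none, it can be larger than the
union of the nef cones of the relevant ambient spaces \cite{sz}.

The closest results in the converse direction that we know of assume
ampleness. Sommese \cite{so} proved that a fibration of a smooth ample divisor
in a projective manifold extends to the manifold if its fibers have dimension
at least two (see \cite{dfl} for ample subvarieties of higher codimension).
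Koll\'ar \cite{ko} showed that a smooth anticanonical divisor in a Fano
manifold of dimension at least four has the same cone of curves as the
manifold. These theorems cover smooth toric Fano varieties, of which there are
just 124 in dimension four. As soon as a face of $\D^*$ has to be subdivided,
the hypersurface is no longer ample.

In this paper we prove the converse of the criterion of \cite{akms} for all
reflexive polyhedra, with no assumption on ampleness or on the Picard group.
Section 2 fixes the notation and lists the standard facts that we use.
In Section 3 we show that a fibration with fibers of dimension at least two is
always toric, whatever the Newton polyhedron and the fan. As in Sommese's
theorem, the bound on the dimension comes from a vanishing theorem on the
fiber. Here it is applied to logarithmic one-forms, and for this a nef and big
hypersurface is enough. In Section 4 we turn to reflexive polyhedra and obtain
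necessary and sufficient conditions, both for ordinary and for vex
triangulations. Section 5 contains the consequences for the list of
\cite{akms}, together with two examples. Genus one fibrations are treated only
under an extra hypothesis, and birational models that can only be reached by
non-toric flops are not covered. Example 1 shows that neither restriction can
simply be dropped from our main theorem.

\section{Hypersurfaces in toric varieties}

We work over $\IC$ and refer to \cite{cls} for toric geometry. Let $M$ and $N$
be dual lattices of rank $n\ge3$, and let $T$ be the torus whose characters
are the Laurent monomials $\chi^m$, $m\in M$. A complete fan $\Sg$ in $N_\IR$
defines a toric variety $V_\Sg\supset T$. We write $O_\s$ for the orbit of a
cone $\s$ and $D_v$ for the divisor of the ray with primitive generator $v$.

Let $p=\sum a_x\chi^x$ be a Laurent polynomial whose Newton polyhedron $\D$ has
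dimension $n$. For a face $\theta$ of $\D$ let $p_\theta$ be the sum of the
terms with $x\in\theta$. We always assume that $p$ is {\it nondegenerate},
i.e.\ that $p_\theta$ and $dp_\theta$ have no common zero in $T$ for any face,
including $\theta=\D$. This is true for generic coefficients. We put
\begin{equation}
X^\circ=\{p=0\}\subset T,\qquad
X_\Sg=\hbox{normalisation of the closure of $X^\circ$ in $V_\Sg$}.
\end{equation}
We call $\Sg$ {\it resolving} if it refines the normal fan of $\D$ and $V_\Sg$
is smooth and projective. Every complete fan has a resolving refinement
\cite[Theorems 6.1.18 and 11.1.9]{cls}. The following facts are standard.

\begin{itemize}
\item[(A)] Let $\Sg$ refine the normal fan of $\D$. Then the closure of
$X^\circ$ is the zero locus of a section of a line bundle $L$, the pullback of
the ample bundle defined by $\D$. It meets $O_\s$ in the smooth hypersurface
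$p_\theta=0$, where $\theta$ is the face of $\D$ on which the relative interior
points of $\s$ take their minimum. This intersection is nonempty if and only if
$\dim\theta\ge1$. For resolving $\Sg$ the closure is smooth and transversal to
all orbits \cite{kh,ba}.

\item[(B)] The restriction of $L$ to any closed irreducible subvariety that
meets $T$ is nef and big. Indeed, $L$ is pulled back from an ample bundle by a
morphism that is the identity on $T$.

\item[(C)] If $A$ is a nef and big line bundle on a smooth projective variety
$Y$, then $H^i(Y,A^{-1})=0$ for $i<\dim Y$. This is the Kawamata--Viehweg
theorem \cite[Theorem 4.3.1]{laz}. For $\dim Y\ge2$ it implies that every
divisor in $|A|$ is connected. In particular $X^\circ$ is irreducible.
\end{itemize}

By a {\it fibration} we mean a surjective morphism $f:X_\Sg\to Z$ with
connected fibers onto a normal complete variety, such that the dimensions
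\begin{equation}
r=\dim Z,\qquad k=n-1-r
\end{equation}
of the base and of the general fiber are both positive. Fibrations that differ
by an isomorphism of the base are identified. A rational function that is
constant on the general fiber is the pullback of a rational function on $Z$.

A primitive sublattice $M_b\subset M$ of rank $r$ determines a quotient torus
$\pi:T\to T_b$. We also write $\pi:N\to N_b$ for the corresponding projection of
lattices. Its kernel $N_f=M_b^\perp$ has rank $k+1$, and it is dual to the image
of $P:M\to M/M_b$. We say that $f$ is {\it toric} if, for some $M_b$, the base
is the toric variety of a complete fan $\Sg_b$ in $(N_b)_\IR$ and $f$ agrees
with $\pi$ on $X^\circ$. For $r=1$ this means that $Z=\IP^1$ and $f=\chi^e$ with
$e\in M$ primitive.

\section{Toric fibrations}

In this section $\D$ need not be reflexive.

\stm{Theorem 1} Let $p$ be nondegenerate and let $\Sg$ be any complete fan.
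Then every fibration of $X_\Sg$ with $k\ge2$ is toric.
\medskip

If $\Sg'$ refines $\Sg$, the morphism $X_{\Sg'}\to X_\Sg$ has connected fibers
and is the identity on $X^\circ$. Its composition with $f$ is therefore a
fibration, which is toric if and only if $f$ is. So we may refine $\Sg$ whenever
we wish. In the next two lemmata we take it to be resolving and write
$V=V_\Sg$, $X=X_\Sg$. Together they prove the theorem.

\stm{Lemma 1} If $k\ge2$, there is a primitive sublattice $M_b\subset M$ of rank
$r$ such that $\chi^m$ is constant on a general fiber of $f$ if and only if
$m\in M_b$.

\prf Call a generator $v$ horizontal if $f(X\cap D_v)=Z$, and define
\begin{equation}
M_b=\{m\in M:\ \la v,m\ra=0\hbox{ for all horizontal }v\}.
\end{equation}
This sublattice is primitive. By (A) the finitely many varieties $X\cap O_\s$
are smooth. By generic smoothness there is a smooth dense open subset of $Z$
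over which the restriction of $f$ to each of them is a submersion. We shrink it
so that it misses $f(X\cap D_v)$ for all $v$ that are not horizontal, and let
$F$ be a fiber over this subset.

Near a point of $F$, let $y_1\cdots y_s=0$ be the toric boundary $D=\sum D_v$,
let $h=0$ be an equation for $X$, and let $f_1,\ldots,f_r$ be extensions to $V$
of the pullbacks of local coordinates on $Z$ centered at $f(F)$. By (A) and the
choice of $F$, the functions $y_1,\ldots,y_s,h,f_1,\ldots,f_r$ are part of a
coordinate system on $V$, in which $F$ is given by $h=f_1=\cdots=f_r=0$.
Thus $F$ is smooth, hence irreducible, it meets $T$, and $D$ cuts out a reduced
normal crossing divisor $D_F$ on it. The divisor of $\chi^m$ on $F$ is
$\sum\la v,m\ra\,(D_v\cap F)$, and $D_v\cap F$ is nonempty exactly for horizontal
$v$. So $\chi^m$ is constant on $F$ if and only if $m\in M_b$. It remains to
compute the rank.

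The forms $d\chi^m/\chi^m$ trivialise the bundle of logarithmic one-forms,
$\Omega^1_V(\log D)\simeq M\otimes\cO_V$. In the coordinates above, their
restriction to $F$ is surjective onto $\Omega^1_F(\log D_F)$, and the kernel is
spanned by $dh,df_1,\ldots,df_r$. This gives an exact sequence
\begin{equation}\label{log}
0\to\cN^*\to M\otimes\cO_F\to\Omega^1_F(\log D_F)\to0,
\end{equation}
where $\cN^*$ is the conormal bundle of $F$ in $V$. Hence $H^0(F,\cN^*)$ is the
space of those $\mu\in M\otimes\IC$ whose logarithmic form restricts to zero on
$F$. The residue of that form along $D_v\cap F$ is $\la v,\mu\ra$, so any such
$\mu$ lies in $M_b\otimes\IC$. Conversely, the form of $m\in M_b$ restricts to
zero because $\chi^m$ is constant on $F$. Therefore
\begin{equation}\label{rank}
H^0(F,\cN^*)=M_b\otimes\IC .
\end{equation}
On the other hand, $X$ has normal bundle $L|_X$ in $V$ and $F$ has trivial
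normal bundle in $X$, so that
\begin{equation}\label{con}
0\to L^{-1}|_F\to\cN^*\to\cO_F^{\oplus r}\to0 .
\end{equation}
Since $\dim F=k\ge2$, facts (B) and (C) give
$H^0(F,L^{-1})=H^1(F,L^{-1})=0$. Thus $H^0(F,\cN^*)$ has dimension $r$, and by
(\ref{rank}) this is the rank of $M_b$. \done

\stm{Lemma 2} Let $k\ge1$. If there is a primitive sublattice $M_b$ of rank $r$
whose monomials are constant on the general fiber of $f$, then $f$ is toric.

\prf We first show that $Z$ is birational to $T_b$. Choose a projective toric
variety $V_b$ with torus $T_b$, and refine $\Sg$ so that $\pi$ extends to a
morphism $V\to V_b$. Its fiber $W_b$ over $b\in T_b$ is the closure of the coset
$\pi^{-1}(b)\subset T$. It is a smooth projective toric variety of dimension
$k+1\ge2$, and $L|_{W_b}$ is nef and big by (B). So $X$ meets every $W_b$. For
general $b$ the intersection is a smooth divisor in $W_b$ by generic smoothness,
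and it is connected by (C), hence irreducible.

By assumption $\pi=g\circ f$ on $X^\circ$ for a rational map
$g:Z\dashrightarrow T_b$. This is a dominant map between varieties of dimension
$r$, and a general $X\cap W_b$ contains $\deg g$ different fibers of $f$. Since it
is irreducible of dimension $k$, the map $g$ is birational. For general $z\in Z$
the fiber of $f$ is
\begin{equation}\label{fib}
F_z=X\cap W_{g(z)} .
\end{equation}

Now $T$ acts birationally on $Z$ by
\begin{equation}
a(t,z)=a_t(z)=g^{-1}\big(\pi(t)\,g(z)\big).
\end{equation}
We claim that $a$ is a morphism. Let $\Gamma\subset T\times Z\times Z$ be the
closure of its graph, and consider
\begin{equation}
R=\{(t,f(x),f(tx)):\ t\in T,\ x\in X,\ tx\in X\}.
\end{equation}
The pairs $(t,x)$ occurring here form a closed subset of $T\times X$, which is
proper over $T$. So $R$ is closed. For general $(t,z)$, both $tF_z$ and
$F_{a(t,z)}$ are divisors in $W=W_{\pi(t)g(z)}$ by (\ref{fib}). Both belong to the
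linear system of $L|_W$, because $tX$ is linearly equivalent to $X$. If they were
disjoint, then $(L|_W)^{k+1}$ would vanish, since $k+1\ge2$, and this contradicts
(B). So there is an $x\in F_z$ with $tx\in F_{a(t,z)}$, which shows that
$\Gamma\subset R$.

Over $t=1$ the set $R$ is the diagonal of $Z\times Z$. The proper birational
morphism $\Gamma\to T\times Z$ therefore has finite fibers over $\{1\}\times Z$.
The locus over which its fibers are infinite is closed and $Z$ is complete, so
the fibers are finite over $U\times Z$ for some open neighbourhood $U$ of $1$.
As $U\times Z$ is normal, Zariski's main theorem shows that $a$ is a morphism on
$U\times Z$. Every $s\in T$ is a product of two elements of $U$, so every $a_s$ is
a morphism. Then $a(su,z)=a_s(a(u,z))$ shows that $a$ is a morphism on
$sU\times Z$, which proves the claim.

The kernel of $\pi$ acts trivially, so $T_b$ acts regularly on $Z$. The map
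$g^{-1}:T_b\dashrightarrow Z$ is equivariant, hence defined everywhere. Being
birational, it identifies $T_b$ with an open orbit. Thus $Z$ is a normal complete
toric variety, and it comes from a complete fan \cite[Corollary 3.1.8]{cls}.
The morphisms $f$ and $\pi$ agree on a dense subset of $X^\circ$, hence on all
of it. \done

We note two consequences. The first restricts the fibers, and the second
concerns the bases of 3-folds that are fibered by curves.

\stm{Corollary 1} The general fiber of a fibration of $X_\Sg$ with $k\ge2$ is
birational to a smooth projective variety $F$ with $H^i(F,\cO_F)=0$ for $0<i<k$.
In particular it is not birational to an abelian variety.

\prf By (\ref{fib}) we may take $F$ to be a divisor of $L|_W$ in a smooth
projective toric variety $W$ of dimension $k+1$. We have $H^i(W,\cO_W)=0$ for
$i>0$, and $H^{i+1}(W,L^{-1})=0$ for $i<k$ by (C). Now use the sequence
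$0\to L^{-1}|_W\to\cO_W\to\cO_F\to0$. \done

\stm{Corollary 2} Let $n=4$ and let $f:X_\Sg\to Z$ be a fibration over a
surface. If $Z$ has two different fibrations over curves, then $f$ is toric.
In particular $Z$ cannot be a smooth del Pezzo surface of degree at most five.

\prf Composing with $f$ we get two different fibrations of $X_\Sg$ with $k=2$.
By Theorem 1 they are given by $\chi^{e_1}$ and $\chi^{e_2}$, with $e_1\ne\pm e_2$
primitive. Lemma 2 applies to $M_b=M\cap(\IQ e_1+\IQ e_2)$. A del Pezzo surface of
degree at most five has several conic bundle structures and is not toric. \done

The following well known hypersurfaces mark the limits of Theorem 1.

\stm{Example 1} Take a generic hypersurface of bidegree $(2,n)$ in
$\IP^1\times\IP^{n-1}$,
\begin{equation}
t^2A+tB+C=0,
\end{equation}
where $t$ is a coordinate on $\IP^1$. Exchanging $t$ with the other root
$t'=C/(At)$ is a birational involution. The function $t'$ takes each finite value
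$c$ along the divisor $\{c^2A+cB+C=0,\ t=-c-B/A\}$ of $X^\circ$, and it has a pole
along $\{A=0,\ t=-C/B\}$. Hence no nonconstant rational function of $t'$ is free
of zeros and poles on $X^\circ$, and in particular none is a monomial.

For $n=3$ the cubics $A,B,C$ have no common zero and the involution is regular.
Then $t'$ is a non-toric elliptic fibration of a K3 surface, so Theorem 1 fails
for $k=1$. For $n=4$ the involution is the flop of the 64 curves $A=B=C=0$, and
$t'$ is a K3 fibration of the flopped 3-fold that is not given by a monomial.
So Theorem 1 does not extend from the spaces $X_\Sg$ to all birational models.

\section{Reflexive polyhedra}

From now on $\D$ is reflexive, with dual
$\D^*=\{y:\la y,x\ra\ge-1\ \forall x\in\D\}$. We call a complete fan {\it fine} if
it is simplicial and projective and its rays are generated by precisely the
nonzero lattice points of $\D^*$. A fine fan that refines the fan over the faces
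of $\D^*$, which is the normal fan of $\D$, is a {\it maximal triangulation}.
These are the fans of \cite{ba}. The other fine fans are the vex triangulations.

We begin with the basic properties of $X_\Sg$. For $n=4$ and generic $p$ it is
even known to be smooth \cite{ba,ms}, but the following is all that we need.

\stm{Lemma 3} Let $\Sg$ be fine. The closure $X$ of $X^\circ$ in $V_\Sg$ is
normal, so that $X=X_\Sg$. It has trivial canonical class and terminal
singularities. Each component of $X\cap D_v$ is a divisor in $X$, along which
$\chi^m$ has order $\la v,m\ra$.

\prf In homogeneous coordinates, consider the hypersurface
\begin{equation}\label{cox}
\sum_{x\in\D\cap M}a_x\prod_v z_v^{\la v,x\ra+1}=0 .
\end{equation}
It contains no $D_v$, since $v$ takes the value $-1$ at some vertex of $\D$, and
so it equals $X$. Suppose it contained the orbit of a cone with two generators
$v,v'$. Then $v$ and $v'$ could not both take the value $-1$ at the same vertex of
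$\D$. So $v+v'$ would be a lattice point of $\D^*$, and it would generate a ray of
$\Sg$ inside that cone, which is impossible.

Hence the part $X'$ of $X$ that lies in orbits of codimension at most one has a
complement of codimension at least two in $X$. By nondegeneracy $X'$ is smooth
and transversal to these orbits. Locally $X$ is the quotient of a hypersurface in
$\IC^n$ by a finite group, so it is Cohen--Macaulay, and it is normal by Serre's
criterion. Since $D_v$ is $\IQ$-Cartier, the components of $X\cap D_v$ are
divisors in $X$. They meet $X'$, and transversality gives the order of $\chi^m$.

Let $\omega$ be the residue along $X^\circ$ of $1/p$ times an invariant volume form
on $T$. It has no zeros on $X^\circ$. On a resolving refinement, its order along
the divisors belonging to a primitive vector $w$ is
$-1-\min_{x\in\D}\la w,x\ra$. This is zero for $w\in\D^*$ and positive otherwise.
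So $\omega$ trivialises the canonical class of $X$, and all exceptional divisors
have positive discrepancy. \done

The next lemma decides when a projection gives a morphism. As observed in
\cite{ro}, orbits that miss the hypersurface play no role.

\stm{Lemma 4} Let $\Sg$ be fine, let $M_b$ be primitive of rank
$1\le r\le n-2$, and let $\Sg_b$ be a complete fan in $(N_b)_\IR$. Then
$\pi|_{X^\circ}$ extends to a morphism $X_\Sg\to V_{\Sg_b}$ if and only if every
cone $\s\in\Sg$ whose orbit meets $X_\Sg$ is mapped by $\pi$ into a cone of
$\Sg_b$. This morphism is a fibration.

\prf The affine toric charts of these cones cover $X_\Sg$, so the condition is
sufficient. Conversely, let $f$ be an extension, let $x\in X_\Sg\cap O_\s$, and let
$f(x)$ lie in the affine chart of $\tau\in\Sg_b$. If $m\in M_b$ is nonnegative on
$\tau$, then $\chi^m$ is regular on $X_\Sg$ at $x$. For each generator $v$ of $\s$, a
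component of $X_\Sg\cap D_v$ passes through $x$, so $\la v,m\ra\ge0$ by Lemma 3.
Hence $\pi(\s)\subset\tau$.

The first paragraph of the proof of Lemma 2 shows that $\pi|_{X^\circ}$ is dominant
with irreducible general fiber. As $V_{\Sg_b}$ is normal, Stein factorisation shows
that all fibers of $f$ are connected. \done

We can now find the polyhedron of the fiber. Part (2) of the next lemma is an
instance of Skarke's result on the reflexivity of maximal Newton polyhedra
\cite{sk}; we include the short argument for three dimensions.

\stm{Lemma 5} Let $\Sg$ be fine, let $f$ be a fibration of $X_\Sg$ with $k\ge2$,
and let $N_f$ be the sublattice given by Theorem 1. Put
$\D^*_f=\D^*\cap(N_f)_\IR$, and let $\nabla$ be the convex hull of the lattice
points of $\D^*_f$.\\
(1) $\nabla$ has dimension $k+1$ and contains the origin in its relative interior.\\
(2) If $k=2$, then $\nabla$ is reflexive.\\
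(3) If $\Sg$ is a maximal triangulation, then $\D^*_f=\nabla$, and this polyhedron
is reflexive with dual $P\D$.

\prf (1) Otherwise there is an $m\in M\setminus M_b$ with $\la v,m\ra\ge0$ for all
generators $v$ in $N_f$. If a generator $v$ is not in $N_f$, some monomial of $M_b$
vanishes along $X_\Sg\cap D_v$, so this divisor is disjoint from $f^{-1}(T_b)$.
Hence $\chi^m$ has no poles on the normal variety $f^{-1}(T_b)$. It is then
constant on the fibers over $T_b$, contrary to Lemma 1.

(2) Suppose that a facet of $\nabla$ has lattice distance $d\ge2$ from the origin,
and choose linearly independent lattice points $v_1,v_2,v_3$ on it. Take a point
of $N_f$ on the parallel plane at distance one, and subtract integer multiples of
the $v_i$. This gives a lattice point
\begin{equation}
w=\sum\lambda_iv_i,\qquad 0\le\lambda_i<1,\qquad
s=\sum\lambda_i\equiv 1/d\pmod 1 .
\end{equation}
If $s<1$, then $w$ is a nonzero interior lattice point of $\D^*$. If $s>2$, the
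same is true of $v_1+v_2+v_3-w$. Both are impossible, so $1<s<2$. Then
$\la w,x\ra\ge-s>-2$ for every vertex $x$ of $\D$, and integrality gives
$w\in\D^*$. Thus $w\in\nabla$, although $w$ lies beyond a facet of $\nabla$.

(3) Let $y$ be a vertex of $\D^*_f$, and let $\theta^*$ be the face of $\D^*$ that
contains $y$ in its relative interior. The intersection of $\theta^*$ with
$(N_f)_\IR$ has dimension at least $\dim\theta^*-r$ and contains $y$ in its
relative interior. Since $y$ is a vertex, $\dim\theta^*\le r$. The dual face of $\D$
therefore has dimension at least $n-1-r=k$.

Let $\s\in\Sg$ be the cone with $y$ in its relative interior. By (A) its orbit
meets $X_\Sg$, so by Lemma 4 its generators $v_i$ are all mapped into one strictly
convex cone. They lie on $\theta^*$, so $y=\sum\lambda_iv_i$ with $\lambda_i>0$ and
$\sum\lambda_i=1$. Now $\pi(y)=0$ forces $\pi(v_i)=0$ for all $i$. The $v_i$ thus
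belong to $\D^*_f$, and the vertex $y$ must be one of them. So $\D^*_f$ is a lattice
polyhedron. As in \cite{akms}, the identity $\la y,x\ra=\la y,Px\ra$ for
$y\in(N_f)_\IR$ shows that it is dual to the lattice polyhedron $P\D$. \done

For maximal triangulations this gives a complete description in every dimension.

\stm{Theorem 2} Let $\D$ be reflexive and let $\Sg$ be a maximal triangulation.
For $2\le k\le n-2$, the fibrations of $X_\Sg$ with $k$ dimensional general fiber
are in one-to-one correspondence with the following pairs $(N_f,\Sg_b)$:
$N_f\subset N$ is a primitive sublattice of rank $k+1$, and $\Sg_b$ is a complete
fan in $(N/N_f)_\IR$ such that every cone of $\Sg$ lying over a face of $\D^*$ of
dimension at most $n-2$ projects into a cone of $\Sg_b$. For each such pair
$\D^*\cap(N_f)_\IR$ is reflexive.

\prf By (A) the cones in question are those whose orbits meet $X_\Sg$. Theorem 1
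and Lemma 4 show that the fibrations are exactly the maps defined by these
pairs. A fibration determines $N_f$ by Lemma 1, and the toric variety
$Z\supset T_b$ then determines $\Sg_b$. The last statement is Lemma 5(3). \done

For 3-folds we can also say precisely which hyperplanes occur. For primitive
$e\in M$ let $H_e=\{y\in N_\IR:\la y,e\ra=0\}$. We say that a cone or a segment
{\it crosses} $H_e$ if it has points strictly on both sides.

\stm{Theorem 3} Let $\D$ be a four dimensional reflexive polyhedron.\\
(1) For a fine fan $\Sg$, the fibrations of $X_\Sg$ over curves are exactly the
maps $\chi^e:X_\Sg\to\IP^1$, with $e$ primitive and taken up to sign, such that no
cone whose orbit meets $X_\Sg$ crosses $H_e$. All of them are K3 fibrations. For a
maximal triangulation, the condition is that no edge of the triangulation of a
two dimensional face of $\D^*$ crosses $H_e$.\\
(2) $\chi^e$ is a fibration of $X_\Sg$ for some maximal triangulation $\Sg$ if and
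only if $\D^*\cap H_e$ is a reflexive polyhedron.\\
(3) $\chi^e$ is a fibration of $X_\Sg$ for some fine fan $\Sg$ if and only if
$\D^*\cap H_e$ contains a three dimensional reflexive polyhedron.

\prf (1) The list of fibrations follows from Theorem 1, Lemma 4 and (A), and
Lemma 1 shows that a fibration determines $\pm e$. Terminal singularities of
3-folds are isolated \cite[Corollary 5.18]{km}, so by Lemma 3 the general fiber is
a smooth surface in the smooth locus. Its canonical class is trivial by
adjunction and $H^1(\cO)=0$ by Corollary 1. Hence it is a K3 surface.

Necessity in (2) and (3) is Lemma 5. For sufficiency it is enough to find a
complete projective fan $\Sg_0$ whose rays are generated by lattice points of
$\D^*$ and none of whose cones crosses $H_e$; for (2) it must also refine the fan
over the faces of $\D^*$. Indeed, star subdivisions preserve projectivity. We may
use them first to make $\Sg_0$ simplicial without adding rays, and then to insert
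the remaining lattice points of $\D^*$ \cite[Section 11.1]{cls}. The result is a
fine fan to which (1) applies.

For (2) take the normal fan of the Minkowski sum $\D+[0,e]$. It is obtained by
cutting the cones over the faces of $\D^*$ along $H_e$. Its rays pass through the
vertices of $\D^*$ and of $\D^*\cap H_e$, all of which are lattice points.

For (3) let $\nabla$ be the given reflexive polyhedron, and choose vertices $v_+$
and $v_-$ of $\D^*$ on opposite sides of $H_e$. For small rational $\epsilon>0$,
the segment from $\epsilon v_+$ to $\epsilon v_-$ passes through the relative
interior of $\nabla$. The convex hull of $\nabla$ and this segment is then a
bipyramid over $\nabla$, and we take the fan over its faces. \done

Apart from projectivity, sufficiency in (2) is the construction of \cite{akms}.
Sufficiency in (3) is the K3 analogue of the use of vex triangulations for
elliptic fibrations in \cite{ht}. The new content is that nothing else occurs.

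\section{Results}

Theorem 3 applies to each of the 473,800,776 polyhedra of \cite{ks00}, to each fine
fan and to each nondegenerate choice of coefficients. The 3-fold $X_\Sg$ has no
fibration by abelian surfaces. Its K3 fibrations can be listed by inspecting the
finitely many hyperplanes spanned by three lattice points of $\D^*$, with no
knowledge of the K\"ahler cone. For a maximal triangulation the list depends only
on how the two dimensional faces are triangulated, and not on $p$. For $n=5$,
Theorem 2 shows that every K3 fibration of a maximally triangulated Calabi--Yau
4-fold hypersurface has a toric base and comes from a reflexive section of $\D^*$.

We have not carried out any new computer search, but the existing one acquires a
stronger meaning. According to Table 3 of \cite{akms}, the number $\Pi$ of
reflexive projections was determined there for 82,531 weight systems. Granting
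that computation, $\Pi$ is the number of {\it all} pencils of K3 surfaces that
become fibrations for some maximal triangulation. In the 5,130 cases with $\Pi=0$,
no maximally triangulated model admits any fibration over a curve. The next
example shows that the restriction to maximal triangulations matters here.

\stm{Example 2} Consider the weights $(1,1,3,3,4)$ with degree 12, which appear
with $\Pi=0$ in Table 5 of \cite{akms}. All weights divide the degree, so $\D^*$ is
a simplex. Its vertices generate $N$ and satisfy
\begin{equation}
v_1+v_2+3v_3+3v_4+4v_5=0 .
\end{equation}
Both $v_1,v_3,v_4,v_5$ and $v_2,v_3,v_4,v_5$ are bases of $N$, and
$v_2-v_1=2v_2+3v_3+3v_4+4v_5$ is primitive. So no edge of $\D^*$ has an interior
lattice point. Every hyperplane through the origin is crossed by an edge of the
simplex, and the crossing point is a vertex of the section. Hence no section is
reflexive, and no maximal triangulation gives a K3 fibration.

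However, $\D^*$ contains the lattice point
\begin{equation}
u=\tfrac13(v_1+v_2+v_5)=-(v_3+v_4+v_5),
\end{equation}
and $v_3,v_4,v_5,u$ are the vertices of the reflexive tetrahedron of $\IP^3$.
By Theorem 3(3) there is a vex triangulation for which $z_1/z_2$ is a K3
fibration. So the conditions in parts (2) and (3) of Theorem 3 are different, and
at least one of the 5,130 models is K3 fibered in a vex phase.

\stm{Example 3} The mirror quintic is among the cases that the methods of
\cite{akms} could not analyse; five reflexive projections are pointed out there.
We determine all of its K3 fibrations. Here
\begin{equation}
N=\Big\{y\in\IZ^5:\sum y_i=0\Big\},\qquad \D^*=\{y\in N_\IR:\ y_i\ge-1\}.
\end{equation}
The five vertices add up to zero, and every edge has lattice length five. We
describe a rational hyperplane by the values $u_1,\ldots,u_5$ that a linear equation
for it takes at the vertices. These are defined up to a common factor and obey
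$\sum u_i=0$. The section is reflexive if and only if every edge that crosses the
hyperplane does so at a lattice point, i.e.
\begin{equation}
|u_j|/u_i\in S=\{\tfrac14,\tfrac23,\tfrac32,4\}\qquad\hbox{whenever }u_i>0>u_j .
\end{equation}
After a change of sign there are at most two positive entries, and we scale the
smallest of them to 1. The absolute values of the negative entries then lie in $S$.

If there is one positive entry, at most four elements of $S$ must add up to 1.
The only solution is $\frac14+\frac14+\frac14+\frac14$. If the positive entries are
$1,1$, at most three elements of $S$ must add up to 2. The solutions are
$\frac23+\frac23+\frac23$ and $\frac32+\frac14+\frac14$. If the positive entries are 1
and $\rho>1$, at most three elements of $S\cap\rho S$ must add up to $1+\rho$. This
set is nonempty only for $\rho=\frac94,\frac83,6,16$, where it equals $\{\frac32\}$,
$\{\frac23,4\}$, $\{\frac32,4\}$, $\{4\}$ respectively. The only solution is
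$1+6=4+\frac32+\frac32$. Counting permutations we obtain Table 1.

\begin{center}
\begin{tabular}{||c|c||c||}\hline\hline
$(u_1,\ldots,u_5)$ & $e$ mod $(1,1,1,1,1)$ & hyperplanes\\\hline\hline
$(4,-1,-1,-1,-1)$ & $(1,0,0,0,0)$ & 5\\\hline
$(3,3,-2,-2,-2)$ & $(1,1,0,0,0)$ & 10\\\hline
$(4,4,-1,-1,-6)$ & $(2,2,1,1,0)$ & 30\\\hline
$(12,2,-3,-3,-8)$ & $(4,2,1,1,0)$ & 60\\\hline\hline
\multicolumn{2}{||c||}{total} & 105\\\hline\hline
\end{tabular}\\[4mm]
{\bf Table 1:} K3 fibrations of the mirror quintic
\end{center}

The first line gives the five projections of \cite{akms}. The first two lines are
the familiar fibrations associated with the splittings $1+4$ and $2+3$ of the
degree of the quintic (cf.\ \cite{dht}). By Theorem 3, each of the 105 monomials
$\chi^e$ is a K3 fibration for some maximal triangulation, and no maximal
triangulation admits any other fibration over a curve.

Two questions remain open. We do not know whether a Calabi--Yau 3-fold $X_\Sg$
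with $\Sg$ fine can have a non-toric genus one fibration. The proof of Lemma 1
breaks down there because $H^1(F,L^{-1})\ne0$ on a curve, and Corollary 2 only shows
that the base of such a fibration has at most one fibration over a curve. Nor do
we classify the fibrations that appear after non-toric flops. Example 1 shows
that these exist for K3 fibers, and genus one fibrations of birational models
that are not visible in the original polyhedron were found in \cite{agnt}.

\end{document}
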